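\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\M}{\mathrm{M}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\title[Symmetric matrices in characteristic two]
{Minimal polynomials of symmetric matrices in characteristic two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field $k$ of characteristic two, Berhuy showed that the only non constant
monic polynomials which fail to be minimal polynomials of symmetric matrices are
the products of distinct inseparable irreducible polynomials, and that every other
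one is realized in size equal to its degree. We give a short proof of this theorem.
One explicit bilinear form on $k[X]/(f)$ serves for every $f$, its properties are
checked by differentiating a polynomial, and no extension of $k$ is used. The same
form determines which matrices over $k$ are similar to a symmetric matrix.
\end{abstract}

\maketitle

{\it Keywords: }Symmetric matrices, minimal polynomial, characteristic two,
transfer, formal derivative

{\it 2020 MSC Codes: }11C20, 15A21, 15A63, 11E39

\tableofcontents

{\bf Notation. }We fix the following conventions.

\begin{itemize}
\item Outside the historical part of the introduction, $k$ is a field of
characteristic two, and $k^2$ is its subfield of squares.

\item The derivative of $P\in k[X]$ is written $P'$. We will freely use that
$P''=0$, that $(P^2Q)'=P^2Q'$, and that $P'=0$ exactly when $P\in k[X^2]$.
An irreducible polynomial $p$ is inseparable when $p'=0$.

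\item A non constant monic polynomial is called {\it exceptional} if it is a
product of pairwise distinct monic irreducible inseparable polynomials.

\item We write $\mu_M$ and $\chi_M$ for the minimal and characteristic polynomials
of a matrix $M\in\M_n(k)$, $n\geq 1$.
\end{itemize}

\section{Introduction}

Which polynomials are minimal polynomials of symmetric matrices over a given field?
In characteristic different from two, Krakowski \cite{Kra} answered this question,
and Bender \cite{Ben1,Ben2} then studied how small the matrices can be taken.
In characteristic two, Bender announced a sufficient condition in \cite{Ben2}, and
the work of Bass, Estes and Guralnick \cite{BEG} bounds the size needed to realize
a given eigenvalue; we follow here the account given in \cite{Ber}. Finite fields
were treated by Brawley and Teitloff \cite{BT}.

The complete answer in characteristic two is due to Berhuy \cite{Ber}, whose proof
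is the only one we know. It splits $k[X]/(f)$ into factors and uses three
families of linear forms on them. The forms attached to powers of separable and of
inseparable irreducible polynomials are built over a field extension, and brought
back to $k$ by traces and Galois descent; the inseparable case also requires a
computation with binomial coefficients modulo two. The impossibility half is proved
over the separable closure.

The purpose of this note is to prove Berhuy's three results, stated below, by a
few computations in $k[X]$.

\begin{thm}[Berhuy]\label{main1}
Let $f\in k[X]$ be monic of degree $n\geq 1$. If $f$ is exceptional, no symmetric
matrix over $k$, of any size, has minimal polynomial $f$. If $f$ is not exceptional
(which is automatic when $k$ is perfect), some symmetric matrix $M\in\M_n(k)$
satisfies $\mu_M=f$.
\end{thm}

\begin{coro}[Berhuy]\label{charpol}
A monic polynomial $f\in k[X]$ of degree $n\geq 1$ equals $\chi_M$ for some
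symmetric $M\in\M_n(k)$ if and only if it is not exceptional.
\end{coro}

\begin{thm}[Berhuy]\label{main2}
Let $\theta$ be algebraic of degree $n$ over $k$. The least size of a symmetric
matrix over $k$ with eigenvalue $\theta$ is $n$ if $\theta$ is separable over $k$,
and $n+1$ otherwise.
\end{thm}

At no extra cost, we also obtain the following strengthening of
Theorem \ref{main1}. The similarity problem over finite fields is solved in
\cite{BT}; we have not seen the general statement in print.

\begin{thm}\label{main3}
A matrix $A\in\M_n(k)$ is similar over $k$ to a symmetric matrix if and only if
$\mu_A$ is not exceptional.
\end{thm}

Like Berhuy, we follow Bender's strategy: find a linear form $s$ on $k[X]/(f)$
whose {\it transfer}, the bilinear form $(x,y)\mapsto s(xy)$, has an orthonormal
basis. What is new is the way $s$ is found. We reduce the problem to the equation
$(fg)'=h^2$ with $g$ coprime to $f$ (Lemma \ref{residue}), and we solve this
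equation for all $f$ by one formula (Lemma \ref{solve}). None of the works cited
in this note is needed for the proofs.

\section{Orthonormal bases and symmetric matrices}

We begin with a criterion for the existence of an orthonormal basis. It is a
special case of Albert's diagonalization theorem \cite{Alb}, and is essentially
\cite[Lemma 2.2]{Ber}. A careful choice of the first vector keeps alternating
forms out of the induction.

\begin{lem}\label{unit}
Let $b$ be a non-degenerate symmetric bilinear form on a finite dimensional
$k$-vector space $V$. Suppose that there is a nonzero linear form $\ell$ on $V$
with $b(x,x)=\ell(x)^2$ for all $x\in V$. Then $V$ has an orthonormal basis.
\end{lem}

\begin{proof}
If $\dim V=1$, take $e$ with $\ell(e)=1$. If $\dim V\geq 2$, at least two vectors
$e$ satisfy $\ell(e)=1$, while at most one satisfies $b(e,-)=\ell$, as $b$ is
non-degenerate. So we can choose $e$ with $\ell(e)=1$ and $b(e,-)\neq\ell$. Then
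$b(e,e)=1$, hence $V=ke\oplus e^\perp$ and $b$ is non-degenerate on $e^\perp$.
The distinct linear forms $\ell$ and $b(e,-)$ agree at $e$, so they differ on
$e^\perp$. Thus $\ell$ is nonzero on $e^\perp$, and induction applies.
\end{proof}

Next, we express exceptionality in terms of the derivative.

\begin{lem}\label{sqfree}
Let $p$ be an irreducible divisor of a squarefree polynomial $u\in k[X]$. If
$p\mid u'$, then $p'=0$. Consequently, a non constant monic polynomial $f$ is
exceptional if and only if it is squarefree and $f'=0$.
\end{lem}

\begin{proof}
Write $u=pq$, so that $p\nmid q$. If $p$ divides $u'=p'q+pq'$, then $p\mid p'$, and
$p'=0$ for degree reasons. Taking $u=f$ gives the ``if'' part of the second
assertion, and the product rule gives the ``only if'' part.
\end{proof}

We can already prove the negative half of Theorem \ref{main1}. As in
\cite[Proposition 2.8]{Ber}, the starting point is to look at the diagonal of the
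square of a symmetric matrix.

\begin{prop}\label{obstruction}
Let $M\in\M_m(k)$ be symmetric. If $\mu_M\in k[X^2]$, then $\mu_M$ is not
squarefree. In particular, $\mu_M$ is never exceptional.
\end{prop}

\begin{proof}
Let $c_1,\ldots,c_r$ be a basis of the $k^2$-vector space spanned by the
coefficients of $\mu_M$. Expanding these coefficients in this basis, and using
$\mu_M\in k[X^2]$, we get
$$\mu_M=c_1P_1^2+\cdots+c_rP_r^2\quad\mbox{ for some }P_1,\ldots,P_r\in k[X].$$
Let $e=(1,\ldots,1)^t$. For any symmetric matrix $N\in\M_m(k)$, we have
$(N^2)_{ii}=\sum_lN_{il}^2=(Ne)_i^2$. The $i$-th diagonal entry of the equality
$\mu_M(M)=0$ therefore reads
$$\sum_{j=1}^rc_j\,\bigl(P_j(M)e\bigr)_i^2=0.$$
Since the $c_j$ are linearly independent over $k^2$, we obtain $P_j(M)e=0$ for all
$j$. By B\'ezout's identity, $d=\gcd(P_1,\ldots,P_r)$ satisfies $d(M)e=0$. As
$e\neq 0$, the polynomial $d$ is not constant, and $d^2$ divides $\mu_M$.
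\end{proof}

\section{Computation of a single transfer}

In this section, $f\in k[X]$ is monic of degree $n\geq 1$, and $\alpha$ is the class
of $X$ in $E=k[X]/(f)$. For $P\in k[X]$, let $\tau(P)$ be the coefficient of
$X^{n-1}$ in the remainder of $P$ modulo $f$. We also regard $\tau$ as a linear form
on $E$. It has the following classical property:
\begin{equation}\label{nondeg}
\mbox{for every nonzero }x\in E,\mbox{ there exists }y\in E\mbox{ with }
\tau(xy)\neq 0.
\end{equation}
Indeed, if $x=P(\alpha)$ with $\deg P=d<n$, then $\tau(x\alpha^{n-1-d})$ is the
leading coefficient of $P$.

\begin{lem}\label{residue}
Let $g,h\in k[X]$ satisfy $(fg)'=h^2$. Then $\tau(gP^2)=\tau(hP)^2$ for all
$P\in k[X]$.
\end{lem}

\begin{proof}
Write $gP^2=Af+R$ and $hP=Bf+S$, with $R$ and $S$ of degree $<n$. Multiply the
first equality by $f$ and differentiate it, and square the second one. This gives
$$A'f^2+(fR)'=h^2P^2=B^2f^2+S^2.$$
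Both $(fR)'$ and $S^2$ have degree $<2n$, so they are equal, by uniqueness of the
remainder modulo $f^2$. The coefficient of $X^{2n-2}$ is
$(2n-1)\tau(R)=\tau(gP^2)$ in the first, and $\tau(S)^2=\tau(hP)^2$ in the second.
\end{proof}

It remains to solve the equation $(fg)'=h^2$. Write $f=uw^2$, with $u,w$ monic and
$u$ squarefree, and put $a=u'+Xu$. Write also $f=vz$, where $z=\gcd(f,a^n)$. In other
words, $z$ collects the irreducible factors of $f$ which divide $a$, with their full
multiplicities, and $v$ collects the remaining ones. Set
\begin{equation}\label{gh}
g=u'+Xu+v,\qquad h=w(u+u').
\end{equation}

\begin{lem}\label{solve}
The polynomials \eqref{gh} have the following properties:
\begin{enumerate}
\item $g$ is coprime to $f$;
\item $(fg)'=h^2$;
\item $f\nmid h$, unless $f$ is exceptional.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each irreducible divisor of $f$ divides exactly one of $a$ and $v$, so it does
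not divide $g=a+v$.

(2) We first check that $z'=0$. Let $p$ be an irreducible factor of $z$, and let $m$
be its multiplicity in $z$, which is also its multiplicity in $f$. If $m$ is odd,
then $p$ divides $u$, hence also $u'=a+Xu$, and $p'=0$ by Lemma \ref{sqfree}.
So $(p^m)'=mp^{m-1}p'=0$ whatever the parity of $m$, and $z'=0$. Now
$fg=w^2(uu'+Xu^2)+v^2z$, whence
$$(fg)'=w^2\bigl((u')^2+u^2\bigr)=h^2.$$

(3) The polynomial $h$ is monic of degree $n-\deg w$. If $f\mid h$, we thus have
$w=1$ and $h=f$, which means that $f=u$ and $u'=0$. Then $f$ is exceptional by
Lemma \ref{sqfree}.
\end{proof}

\begin{prop}\label{transfer}
With $g$ and $h$ as in \eqref{gh}, define
$$b(x,y)=\tau(g(\alpha)xy),\qquad \ell(x)=\tau(h(\alpha)x)\qquad (x,y\in E).$$
Then $b$ is a non-degenerate symmetric bilinear form, multiplication by $\alpha$ is
self-adjoint for $b$, and $b(x,x)=\ell(x)^2$ for all $x\in E$. If $f$ is not
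exceptional, then $\ell\neq 0$.
\end{prop}

\begin{proof}
Symmetry and self-adjointness hold because $E$ is commutative. By
Lemma \ref{solve}\,(1), $g(\alpha)$ is invertible, so $b$ is non-degenerate by
\eqref{nondeg}. The identity $b(x,x)=\ell(x)^2$ follows from
Lemmas \ref{solve}\,(2) and \ref{residue}. If $f$ is not exceptional, then
$h(\alpha)\neq 0$ by Lemma \ref{solve}\,(3), and $\ell\neq 0$ by \eqref{nondeg}.
\end{proof}

\begin{rem}
Here is the origin of these formulas. The scalar $\tau(P)$ is the residue of
$P\,dX/f$ at infinity, and $(fg)'=h^2$ means that $(g/f)'=(h/f)^2$. Lemma
\ref{residue} is thus an elementary case of the classical compatibility between
residues and the Cartier operator (see \cite{Ser}). Two rational functions whose
derivatives are visibly squares are $u'/u$ and $X$, and
$$\frac gf=\frac1{w^2}\Bigl(\frac{u'}u+X\Bigr)+\frac1z.$$
The last term has zero derivative, and is there to make the denominator exactly $f$.
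Derivatives are also used in \cite{SW}, for a different realization problem about
symmetric matrices in characteristic two.
\end{rem}

\section{Proofs of the main results and examples}

The statements of the introduction now follow quickly.

\begin{proof}[Proof of Theorem \ref{main1}]
The first assertion is Proposition \ref{obstruction}. Suppose that $f$ is not
exceptional. By Proposition \ref{transfer} and Lemma \ref{unit}, $E=k[X]/(f)$ has a
basis $(e_1,\ldots,e_n)$ which is orthonormal for $b$. The matrix $M\in\M_n(k)$ of
multiplication by $\alpha$ in this basis has entries
$$b(e_i,\alpha e_j)=\tau(g(\alpha)\alpha e_ie_j),$$
so it is symmetric. For $P\in k[X]$, the matrix $P(M)$ represents multiplication by
$P(\alpha)$, and hence vanishes exactly when $f\mid P$. Therefore $\mu_M=f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{charpol}]
If $f$ is not exceptional, the matrix $M$ of Theorem \ref{main1} has
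$\deg\mu_M=n$, so $\chi_M=\mu_M=f$. If $f$ is exceptional, it is squarefree, so
$\chi_M=f$ forces $\mu_M=f$, and $M$ cannot be symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $f$ be the minimal polynomial of $\theta$. Then $\theta$ is an eigenvalue of a
matrix $M$ over $k$ if and only if $f\mid\chi_M$. This requires $M$ to have size at
least $n$, and in size $n$ it means that $\chi_M=f$. By Corollary \ref{charpol}, size
$n$ is possible for a symmetric $M$ precisely when $f$ is separable. Size $n+1$ is
always possible: $Xf$ has the separable factor $X$, so it is not exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The condition is necessary by Proposition \ref{obstruction}. Conversely, by the
rational canonical form, $A$ represents multiplication by $X$ on
$V=\bigoplus_{i=1}^rk[X]/(f_i)$, where the $f_i$ are monic and non constant, and
$f_r=\mu_A$. Let $b_i$ and $\ell_i$ be the forms attached to $f_i$ by
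Proposition \ref{transfer}. Let $b$ be the orthogonal sum of the $b_i$, and put
$\ell(x_1,\ldots,x_r)=\sum_i\ell_i(x_i)$. Then $b$ is non-degenerate and
$b(x,x)=\ell(x)^2$. If $\mu_A$ is not exceptional, then $\ell_r\neq 0$, so
$\ell\neq 0$, and Lemma \ref{unit} provides an orthonormal basis of $V$.
Multiplication by $X$ is self-adjoint for $b$, so its matrix in this basis is
symmetric.
\end{proof}

All the steps are explicit once the decomposition $f=uw^2$ is known. We illustrate
them over $k=\mathbb{F}_2(t)$, starting with the two polynomials used as examples in
\cite{Ber}.

\begin{ex}
Let $f=p^3$, where $p=X^2+t$ or $p=X^2+X+t$. In both cases $u=w=p$. In the first
case $a=Xp$ and $v=1$; in the second, $a=1+Xp$ and $v=f$. The separable and the
inseparable case therefore lead to the same expression
$$b(x,y)=\tau\bigl((1+\alpha p(\alpha))xy\bigr).$$
\end{ex}

\begin{ex}
Let $f=X(X^2+t)$. Then $u=f$, $a=(X^2+1)(X^2+t)$ and $v=X$, so that
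$g(\alpha)=\alpha^2+\alpha+t$. The Gram matrix of $b$ in the basis
$(1,\alpha,\alpha^2)$ is
$$\begin{pmatrix}1&1&0\\1&0&t\\0&t&0\end{pmatrix},$$
and $(1,\ 1+\alpha,\ 1+\alpha+t^{-1}\alpha^2)$ is an orthonormal basis. In this
basis, multiplication by $\alpha$ has matrix
$$M=\begin{pmatrix}1&1&0\\1&1+t&t\\0&t&t\end{pmatrix}.$$
This symmetric matrix has minimal polynomial $f$. In particular, it has the
eigenvalue $\sqrt t$, which no symmetric matrix of $\M_2(k)$ has.
\end{ex}

\begin{thebibliography}{BEG}

\bibitem[Alb]{Alb} A.~A.~Albert, {\it Symmetric and alternate matrices in an
arbitrary field, I}, Trans. Amer. Math. Soc. {\bf 43} (1938), 386--436.

\bibitem[BEG]{BEG} H.~Bass, D.~R.~Estes, R.~M.~Guralnick, {\it Eigenvalues of
symmetric matrices and graphs}, J. Algebra {\bf 168} (1994), 536--567.

\bibitem[Be1]{Ben1} E.~A.~Bender, {\it Characteristic polynomials of symmetric
matrices}, Pacific J. Math. {\bf 25} (1968), 433--441.

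\bibitem[Be2]{Ben2} E.~A.~Bender, {\it The dimensions of symmetric matrices with a
given minimum polynomial}, Linear Algebra Appl. {\bf 3} (1970), 115--123.

\bibitem[Ber]{Ber} G.~Berhuy, {\it Minimal and characteristic polynomials of
symmetric matrices in characteristic two}, arXiv:2106.10239 (2021).

\bibitem[BT]{BT} J.~V.~Brawley, T.~C.~Teitloff, {\it Similarity to symmetric
matrices over finite fields}, Finite Fields Appl. {\bf 4} (1998), 261--274.

\bibitem[Kra]{Kra} F.~Krakowski, {\it Eigenwerte und Minimalpolynome symmetrischer
Matrizen in kommutativen K\"orpern}, Comment. Math. Helv. {\bf 32} (1958),
224--240.

\bibitem[Ser]{Ser} J.-P.~Serre, {\it Sur la topologie des vari\'et\'es
alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia
Algebraica, Mexico, 1958, 24--53.

\bibitem[SW]{SW} S.~Sinha Babu, A.~Welters, {\it Symmetric Bessmertny\u{\i}
realizations and field extension problems in characteristic 2 -- a differential
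algebra approach}, arXiv:2605.04910 (2026).

\end{thebibliography}

\end{document}
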